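\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\title[Exceptional presentations and Richardson elements]{Exceptional presentations over the double of a
Dynkin quiver, Weyl chambers and Richardson elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rad}{\mathrm{rad}\,}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Cok}{\mathrm{Cok}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\udim}{\underline{\dim}\,}
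\newcommand{\D}{\mathbf{D}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{abstract}
We consider the quasi-hereditary quotient $\D$ of the double of a quiver $Q$ whose $\Delta$-filtered
modules describe, in type $A$, the adjoint orbits in the nilpotent radical of a seaweed Lie algebra.
Exceptional $\Delta$-filtered modules are known to be parametrised by $\N^n$ when $Q$ is Dynkin. Our
main result extends this parametrisation from the cone $\N^n$ to the whole lattice $\Z^n$: in any
characteristic, every space of maps between two projective $\D$-modules has an open orbit if and only if
$Q$ is Dynkin. The open orbits decompose additively on Weyl chambers, and they exist on the Tits cone for
any $Q$. We deduce a Weyl group formula for Richardson elements, and list all the indecomposable objects
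in type $A$. An example of type $A_5$ shows that the result does not extend to complexes with three terms.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, and let $Q$ be a quiver with $n$ vertices
and no oriented cycles. For $\dd\in\N^n$, let $V(\dd)$ be the projective $kQ$-module in which the
$i$-th indecomposable projective module has multiplicity $d_i$. The group $\Aut_{kQ}V(\dd)$ acts by
conjugation on
$$
\n(\dd)=\rad\End_{kQ}V(\dd),
$$
and an element with an open orbit is called a Richardson element. When $Q$ is of type $A$, the algebra
$\End_{kQ}V(\dd)$ is a seaweed Lie algebra with nilpotent radical $\n(\dd)$. It is parabolic if the
orientation is linear, and then Richardson's theorem \cite{R} provides an open orbit.

The orbits in $\n(\dd)$ correspond to the $\Delta$-filtered modules of $\Delta$-dimension vector $\dd$
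over a quasi-hereditary quotient $\D$ of the path algebra of the double of $Q$, see \cite{HV}. Extending
the work of Br\"ustle, Hille, Ringel and R\"ohrle \cite{BHRR}, Jensen, Su and Yu \cite{JSY} proved that in
type $A$ each $\dd\in\N^n$ is the $\Delta$-dimension vector of a unique $\Delta$-filtered module which is
exceptional, that is, has no self-extensions. This settled a question of Duflo and Panyushev for the general
linear Lie algebras. Over $\mathbb{C}$, Jensen and Su later obtained the same statement for all Dynkin
quivers, by a case-by-case comparison with representations of quivers \cite{JS1}. They also treated the
seaweed Lie algebras of the other classical types \cite{JS2}.

A $\Delta$-filtered module is the cokernel of an injective map between projective $\D$-modules. Let us
call an arbitrary map $f:P'\to P$ between projective $\D$-modules a presentation, and call
$[P]-[P']\in\Z^n$ its weight. We say that $f$ is exceptional if its orbit under $\Aut P\times\Aut P'$ is open
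in $\Hom_\D(P',P)$. The main theorems of \cite{JSY,JS1} then say that exceptional presentations exist for the
weights in one simplicial cone, namely the cone spanned by the classes of the Verma modules. This raises the
following question.

\begin{question}
Is there an exceptional presentation of every weight?
\end{question}

For the linear orientation of $A_n$, the algebra $\D$ is the Auslander algebra of $k[X]/(X^n)$, and a
positive answer follows from the work of Iyama and Zhang \cite{IZ}; see also \cite{Ka}. We answer the question
for all quivers.

\begin{theorem}\label{main}
For $Q$ connected, the following are equivalent.
\begin{itemize}
\item[(i)] $Q$ is a Dynkin quiver.
\item[(ii)] Every $\theta\in\Z^n$ is the weight of a minimal exceptional presentation $T(\theta)$ over $\D$,
unique up to isomorphism.
\item[(iii)] There are only finitely many indecomposable minimal exceptional presentations. In other words,
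$\D$ is $\tau$-tilting finite.
\end{itemize}
\end{theorem}

This is deduced from a statement about arbitrary quivers. Let $W$ be the Weyl group of $Q$, and let
$\omega_1,\dots,\omega_n$ be the fundamental weights.

\begin{theorem}\label{weyl}
Let $w\in W$, $\lambda_1,\dots,\lambda_n\in\N$ and $\theta=w(\sum_i\lambda_i\omega_i)$. Then $T(\theta)$ and
$T(-\theta)$ exist, and
$$
T(\pm\theta)\cong\bigoplus_{i=1}^nT(\pm w\omega_i)^{\lambda_i}.
$$
\end{theorem}

We also determine which $T(w\omega_i)$ are indecomposable. In general the answer is a test with reflection
functors (Theorem \ref{count}), and in type $A$ it is a list of matrices (Theorem \ref{typeA}). Restricted to
the cone of $\Delta$-filtered modules, Theorem \ref{weyl} proves the existence theorems of \cite{JSY,JS1} without
distinguishing types, orientations or characteristics. It shows moreover that, for a given Dynkin quiver, all
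Richardson elements are direct sums of finitely many basic ones, with multiplicities computed by the Weyl group.

The proof rests on the observation that $\D$ has a nilpotent central element $z$ such that $\D/z\D$ is a
quotient of the preprojective algebra of $Q$. The other ingredients are known. The principle that central
nilpotent elements do not affect $\tau$-tilting theory is due to Eisele, Janssens and Raedschelders \cite{EJR}. The
link between Weyl groups and tilting theory for preprojective algebras is due to Buan, Iyama, Reiten and Scott
\cite{BIRS} and to Mizuno \cite{M}. We use both ideas in the language of stability, where reflection functors
\cite{BK,SY} and the results of \cite{A,BST} apply.

Section \ref{prelim} fixes the notation and states the results that we quote. In Section \ref{stable} we find
the stable $\D$-modules, and in Section \ref{exceptional} we prove Theorem \ref{weyl}. Section \ref{richardson}
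contains the applications to Richardson elements and completes the proof of Theorem \ref{main}. Type $A$ is
worked out in Section \ref{A}. In Section \ref{longer} we show that neither open orbits nor finiteness persist
for complexes with three terms.

\section{The double of a quiver and its presentations}\label{prelim}

In this section, we define $\D$ and collect what we need on presentations. All modules are finite-dimensional left
modules, and paths are composed from right to left.

\subsection{The algebra $\D$}
Write $Q=(Q_0,Q_1,s,t)$ with $Q_0=\{1,\dots,n\}$. The double $\tilde Q$ has an additional reverse arrow $\alpha^*$
for each $\alpha\in Q_1$. Put
$$
z_i=\sum_{\gamma\in Q_1,\ t(\gamma)=i}\gamma\gamma^*,\qquad z=z_1+\dots+z_n .
$$
Then $\D$ is the quotient of $k\tilde Q$ by the relations
\begin{equation}\label{rel}
\alpha^*\alpha=z_{s(\alpha)},\qquad \beta^*\alpha=0\qquad(\alpha,\beta\in Q_1,\ \beta\neq\alpha).
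\end{equation}
It is graded by path length, and exchanging $\alpha$ with $\alpha^*$ defines an anti-involution $*$. The left-hand
sides in (\ref{rel}) have no overlaps, so by the diamond lemma the paths $pq^*$, where $p$ and $q$ are paths in $Q$
with a common starting vertex, form a basis of $\D$. In particular $\D$ is finite-dimensional.

Let $e_i$ be the trivial path at $i$, let $L(i)$ be the corresponding simple module, and put $P(i)=\D e_i$. The Verma
module $\Delta(i)$ is $kQe_i$, with all $\alpha^*$ acting by zero. The basis shows that $P(i)$ is projective over $kQ$
and gives exact sequences
\begin{equation}\label{res}
0\lra\bigoplus_{\alpha\in Q_1,\ t(\alpha)=i}P(s(\alpha))\lra P(i)\lra\Delta(i)\lra0 .
\end{equation}
A $\D$-module is $\Delta$-filtered if and only if it is projective over $kQ$, and $\D$ has global dimension at most two
\cite{DX,HV}. A $\Delta$-filtered module has $\Delta$-dimension vector $\dd$ if its restriction to $kQ$ is $V(\dd)$.

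\subsection{Presentations and stability}
Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of the lattice of dimension vectors. A weight is an integer-valued
linear form $\theta$ on this lattice, and a real weight is a real-valued one. We write $\theta_i=\theta(\epsilon_i)$ and
$\theta(M)=\theta(\udim M)$. The fundamental weights $\omega_i$ form the basis dual to the $\epsilon_i$.

\begin{definition}
A presentation is a homomorphism $f:P'\to P$, where $P=\bigoplus P(i)^{m_i}$ and $P'=\bigoplus P(i)^{m'_i}$. Its weight is
$\sum(m_i-m'_i)\omega_i$. It is minimal if $\im f\subseteq\rad P$, and exceptional if
\begin{equation}\label{exc}
\Hom_\D(P',P)=\End_\D(P)\,f+f\,\End_\D(P').
\end{equation}
A weight is exceptional if it is the weight of an exceptional presentation.
\end{definition}

Condition (\ref{exc}) says that $\Hom(f,f[1])=0$ in the homotopy category. Thus exceptional presentations are the rigid
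presentations of \cite{DF} and the two-term presilting complexes of \cite{AIR}, and weights are $g$-vectors. The condition
passes to direct summands and to powers, and it is unaffected by adding the identity map of a projective module.

The right-hand side of (\ref{exc}) is the image of $(u,v)\mapsto uf-fv$, and the stabiliser of $f$ in $\Aut P\times\Aut P'$
is open in the kernel of this map. Hence $f$ is exceptional exactly when its orbit is open. Two presentations of equal weight
lie in the same space $\Hom_\D(P',P)$ after adding identity maps, and this space has at most one open orbit. By the
Krull--Schmidt theorem, an exceptional weight $\theta$ therefore determines a minimal exceptional presentation $T(\theta)$ up to
isomorphism.

Given a real weight $\theta$, a module $M$ is $\theta$-semistable if $\theta(M)=0$ and $\theta(N)\leq0$ for all submodules $N$.
These modules form an abelian category, whose simple objects are the $\theta$-stable modules. The following facts hold for every
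finite-dimensional algebra with $n$ simple modules. We state them for $\D$.

\begin{theorem}\label{known}\
\begin{itemize}
\item[(1)] {\rm\cite{AIR}} If $T_1\oplus\dots\oplus T_n$ is minimal and exceptional, with the $T_j$ indecomposable and pairwise
non-isomorphic, then the weights of the $T_j$ form a $\Z$-basis of the weight lattice. We call the open cone which they span a
$\D$-chamber.
\item[(2)] {\rm\cite{A}} Let $\mathcal W$ be the set of real weights which admit a non-zero semistable module. The connected
components of the complement of the closure of $\mathcal W$ are the $\D$-chambers.
\item[(3)] {\rm\cite{BST}; see also \cite{J,Y}.} If $\theta$ is exceptional and $T(\theta)$ has $r$ isomorphism classes of
indecomposable summands, then there are exactly $n-r$ isomorphism classes of $\theta$-stable modules.
\item[(4)] {\rm\cite{DIJ}; see also \cite{A}.} If there are finitely many indecomposable minimal exceptional presentations, then
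every weight is exceptional.
\end{itemize}
\end{theorem}

\subsection{The Tits cone}\label{tits}
The reflection $s_i$ acts on a dimension vector $\mathbf m$ by replacing $m_i$ with $\sum_hm_{s(h)}-m_i$, where $h$ runs over the
arrows of $\tilde Q$ ending at $i$. The group $W$ generated by the $s_i$ acts on real weights by
$(w\theta)(\mathbf m)=\theta(w^{-1}\mathbf m)$. The real roots are the vectors $w\epsilon_i$. Let $C$ be the cone of real weights
with all $\theta_i\geq0$. The cones $wC$ are the Weyl chambers, and their union is the Tits cone.

A real weight lies in the Tits cone if and only if it is negative on only finitely many positive real roots, and if $\theta_i<0$
then applying $s_i$ lowers the number of these roots by one \cite[Chapter 3]{Kac}. So for $\theta$ in the Tits cone we can choose
vertices $i_1,\dots,i_l$ such that the weights $\theta^0=\theta$ and $\theta^r=s_{i_r}\theta^{r-1}$ satisfy
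\begin{equation}\label{descent}
\theta^{r-1}(\epsilon_{i_r})<0\quad(1\leq r\leq l),\qquad \lambda:=\theta^l\in C.
\end{equation}
Then $\theta=w\lambda$ with $w=s_{i_1}\cdots s_{i_l}$. If $Q$ is Dynkin, the Tits cone is the whole space. If $Q$ is Euclidean with
minimal positive imaginary root $\delta$, it contains every $\theta$ with $\theta(\delta)>0$.

\section{Stable modules and the preprojective algebra}\label{stable}

In this section, we determine the $\theta$-stable $\D$-modules for all $\theta$ in the Tits cone. Let
$$
\Pi=k\tilde Q\Big/\Bigl(\sum_{\alpha\in Q_1}(\alpha\alpha^*-\alpha^*\alpha)\Bigr)
$$
be the preprojective algebra. By a $\Pi$-module we always mean a nilpotent one, that is, one on which all sufficiently long paths act
by zero.

\begin{lemma}\label{central}
The element $z$ is central and nilpotent in $\D$, and
$$
\D/z\D=\Pi/(\beta^*\alpha\mid\alpha,\beta\in Q_1)
$$
as quotients of $k\tilde Q$. For any real weight $\theta$, the $\theta$-stable $\D$-modules are exactly the $\theta$-stable
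$\Pi$-modules annihilated by all $\beta^*\alpha$ with $\alpha,\beta\in Q_1$.
\end{lemma}

\begin{proof}
For $\alpha\in Q_1$, the relations (\ref{rel}) give
$$
z\alpha=\sum_{t(\gamma)=t(\alpha)}\gamma\gamma^*\alpha=\alpha\alpha^*\alpha=\alpha z_{s(\alpha)}=\alpha z .
$$
Applying $*$ we get $\alpha^*z=z\alpha^*$, and $z$ commutes with the $e_i$. So $z$ is central. It is nilpotent because it has positive
degree.

The algebra $\D/z\D$ is defined by the relations $z=0$ and $\beta^*\alpha=0$, the latter now including $\beta=\alpha$. Modulo the
elements $\beta^*\alpha$, the preprojective relation reads $z=0$. This proves the equality of algebras.

Finally, multiplication by $z$ is a nilpotent endomorphism of any $\D$-module. On a stable module it vanishes, by Schur's lemma in the
category of semistable modules. A $\D/z\D$-module has the same submodules over $\D$ as over $\Pi$, and the last assertion follows.
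\end{proof}

We recall the reflection functors of \cite{BK}. Fix a vertex $i$ and a $\Pi$-module $M$, and put $\tilde M_i=\bigoplus_hM_{s(h)}$, where
$h$ runs over the arrows of $\tilde Q$ ending at $i$. These arrows give a map $u:\tilde M_i\to M_i$. Their reverses, taken with the sign $+$
if $h\in Q_1$ and $-$ otherwise, give a map $v:M_i\to\tilde M_i$. The relation at $i$ is $uv=0$. Leaving the rest of $M$ unchanged, define
$\Sigma_i^+M$ and $\Sigma_i^-M$ by replacing the diagram $\tilde M_i\to M_i\to\tilde M_i$ with
$$
\tilde M_i\stackrel{vu}{\lra}\Ker u\hookrightarrow\tilde M_i
\qquad\mbox{and}\qquad
\tilde M_i\twoheadrightarrow\Cok v\stackrel{vu}{\lra}\tilde M_i ,
$$
respectively. The relation at $i$ still holds. The composite $vu$ is unchanged, and hence so is the action of every path with neither end
at $i$. It follows that the other relations and nilpotency are preserved.

The functors $\Sigma_i^+$ and $\Sigma_i^-$ restrict to mutually inverse equivalences between the modules with $u$ surjective and the
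modules with $v$ injective. On these subcategories they act on dimension vectors by $s_i$. The next lemma is known (compare \cite{SY}), and we
include the short proof.

\begin{lemma}\label{reflect}
If $\theta_i<0$, then $\Sigma_i^+$ and $\Sigma_i^-$ are mutually inverse equivalences between the $\theta$-semistable and the
$s_i\theta$-semistable $\Pi$-modules.
\end{lemma}

\begin{proof}
Put $\theta'=s_i\theta$, so that $\theta'_i>0$. A $\theta$-semistable module has no quotient $L(i)$, so its map $u$ is surjective. A
$\theta'$-semistable module has no submodule $L(i)$, so its map $v$ is injective. It remains to show that a module $M$ with $u$ surjective is
$\theta$-semistable if and only if $M'=\Sigma_i^+M$ is $\theta'$-semistable. Note that $\theta(M)=\theta'(M')$.

Suppose that $M$ is semistable, and let $N'\subseteq M'$. The map $v$ of $N'$ is injective, so $\theta'(N')=\theta(\Sigma_i^-N')$. The induced map
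$\Sigma_i^-N'\to M$ is injective away from $i$. If $N$ is its image and $L(i)^m$ its kernel, then $\theta'(N')=\theta(N)+m\theta_i\leq0$.

Suppose that $M'$ is semistable, and let $F$ be a quotient of $M$. The map $u$ of $F$ is surjective, so $\theta(F)=\theta'(\Sigma_i^+F)$. The
induced map $M'\to\Sigma_i^+F$ is surjective away from $i$. If $F'$ is its image and $L(i)^m$ its cokernel, then
$\theta(F)=\theta'(F')+m\theta'_i\geq0$.
\end{proof}

Let $\theta=w\lambda$ be a real weight in the Tits cone, with $i_1,\dots,i_l$ as in (\ref{descent}). For each $j$ with $\lambda_j=0$, put
$$
B_j(\theta)=\Sigma^-_{i_1}\cdots\Sigma^-_{i_l}L(j).
$$

\begin{proposition}\label{stables}
The module $B_j(\theta)$ has dimension vector $w\epsilon_j$. The $\theta$-stable $\D$-modules are, up to isomorphism, those $B_j(\theta)$ which
are annihilated by all $\beta^*\alpha$ with $\alpha,\beta\in Q_1$. If $\theta$ lies in the interior of a Weyl chamber, then there is no
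non-zero $\theta$-semistable $\D$-module.
\end{proposition}

\begin{proof}
Since $\lambda\in C$, a $\Pi$-module is $\lambda$-semistable if and only if it is supported on $\{j\mid\lambda_j=0\}$. By nilpotency, the
$\lambda$-stable ones are the $L(j)$ with $\lambda_j=0$. Applying Lemma \ref{reflect} $l$ times, we find that the $\theta$-stable $\Pi$-modules
are the $B_j(\theta)$, and that they have the stated dimension vectors. Now use Lemma \ref{central}. If $\theta$ is interior to a Weyl chamber, then it
vanishes on no real root, so $\lambda_j=\theta(w\epsilon_j)\neq0$ for all $j$. Thus there are no stable modules, and hence no non-zero semistable ones.
\end{proof}

\section{Exceptional presentations}\label{exceptional}

We now obtain the exceptional presentations and count their summands.

\begin{proof}[Proof of Theorem \ref{weyl}]
By Proposition \ref{stables}, the interior of $wC$ does not meet $\mathcal W$. Being open, it does not meet the closure of $\mathcal W$, and being
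connected it lies in one $\D$-chamber, by Theorem \ref{known} (2). Let $T_1,\dots,T_n$ be the presentations whose weights span this chamber.

These weights form a $\Z$-basis, so every weight $\theta\in wC$ is a linear combination of them with coefficients $c_j(\theta)\in\N$. The
presentation $\bigoplus_jT_j^{c_j(\theta)}$ is minimal and exceptional of weight $\theta$, so it is $T(\theta)$. The $c_j$ are additive and each
$w\omega_i$ lies in $wC$. This gives the formula for $T(\theta)$.

The functor $\Hom_\D(-,\D)$, followed by the anti-involution $*$, is a duality on projective modules which fixes each $P(i)$. It preserves
minimality and condition (\ref{exc}), and changes the sign of the weight. The assertions on $-\theta$ follow.
\end{proof}

\begin{theorem}\label{count}
Let $\theta=w\lambda$ be a weight in the Tits cone, as in {\rm(\ref{descent})}. Let $b(\theta)$ be the number of $j$ such that $\lambda_j=0$ and
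$B_j(\theta)$ is annihilated by all $\beta^*\alpha$ with $\alpha,\beta\in Q_1$.
\begin{itemize}
\item[(1)] $T(\theta)$ has $n-b(\theta)$ isomorphism classes of indecomposable summands, and their weights are linearly independent.
\item[(2)] $T(\theta)$ is indecomposable if and only if $\lambda$ is a fundamental weight and $b(\theta)=n-1$.
\end{itemize}
In particular, if $Q$ is Dynkin, the indecomposable minimal exceptional presentations are in bijection with the weights
$\theta\in W\omega_1\cup\dots\cup W\omega_n$ such that $b(\theta)=n-1$.
\end{theorem}

\begin{proof}
The count in (1) follows from Proposition \ref{stables} and Theorem \ref{known} (3). The summands are among the $T_j$ of the preceding proof, so their weights
are independent. If $T(\theta)$ is indecomposable, then $\sum\lambda_i=1$ by Theorem \ref{weyl}, and $b(\theta)=n-1$ by (1). Conversely, if $b(\theta)=n-1$,
then $T(\theta)\cong T^m$ with $T$ indecomposable. Since $w\omega_i$ is a primitive vector of the weight lattice, $\theta=w\omega_i$ forces $m=1$.
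\end{proof}

\begin{remark}\label{lift}
The right-hand side of {\rm(\ref{exc})} is stable under the nilpotent element $z$, so it is enough to check {\rm(\ref{exc})} modulo $z$. This is the argument
of \cite{EJR}. By Lemma \ref{central}, a matrix with entries in $k\tilde Q$ which defines an exceptional presentation over $\Pi$ therefore defines one over
$\D$. For $Q$ Dynkin, Mizuno's description \cite{M} of the exceptional presentations over $\Pi$ thus provides matrices for all $T(\theta)$, and a second proof
of their existence.
\end{remark}

\section{Exceptional $\Delta$-filtered modules and Richardson elements}\label{richardson}

In this section, we locate the $\Delta$-filtered modules among all presentations, and finish the proof of the main theorem. For $\dd\in\N^n$, define a weight
$\theta_\dd$ by means of the Euler form of $Q$:
$$
\theta_\dd(\mathbf m)=\langle\mathbf m,\dd\rangle=\sum_im_id_i-\sum_{\alpha\in Q_1}m_{s(\alpha)}d_{t(\alpha)} .
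$$
By (\ref{res}), a $\Delta$-filtered module of $\Delta$-dimension vector $\dd$ is the cokernel of an injective presentation of weight $\theta_\dd$. The vectors
$\udim\Delta(l)$ are real roots, and
\begin{equation}\label{recover}
d_l=\theta_\dd(\udim\Delta(l)).
\end{equation}

The $\D$-module structures extending the $kQ$-module $V=V(\dd)$ form an affine space, which is identified with $\n(\dd)$ by taking the action of $z$, see
\cite{HV,JS1}. Indeed, the map $a_i:\bigoplus_{t(\alpha)=i}V_{s(\alpha)}\to V_i$ given by the arrows of $Q$ is injective with image $(\rad V)_i$. So
$x\in\n(\dd)$ factors uniquely as $x_i=a_ib_i$, and the components of $b_i$ define the action of the arrows $\alpha^*$. Under this identification, isomorphism
classes are $\Aut_{kQ}V$-orbits. By Voigt's lemma \cite{V}, an exceptional module gives a Richardson element.

\begin{lemma}\label{delta}
Let $\dd\in\N^n$. There is an exceptional $\Delta$-filtered module $M(\dd)$ of $\Delta$-dimension vector $\dd$ if and only if $\theta_\dd$ is exceptional. In this
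case $T(\theta_\dd)$ is the minimal projective resolution of $M(\dd)$, and $\langle\dd,\dd\rangle>0$ unless $\dd=0$.
\end{lemma}

\begin{proof}
If $f$ is an injective presentation with cokernel $M$, then $\Hom(f,f[1])=\Ext^1_\D(M,M)$. So if $M(\dd)$ exists, its minimal resolution is $T(\theta_\dd)$.

Conversely, suppose that $\theta_\dd$ is exceptional. Let $f_0$ be the resolution of $\bigoplus\Delta(i)^{d_i}$ given by (\ref{res}). It is a split monomorphism of
$kQ$-modules. After adding identity maps, $f_0$ and $T(\theta_\dd)$ lie in the same space $\Hom_\D(P',P)$. A map in this space is a split monomorphism over $kQ$ exactly when it
is injective on the tops of the projective $kQ$-modules $P'$ and $P$. This is an open and invariant condition, so it holds on the open orbit. Hence $T(\theta_\dd)$ is injective,
and its cokernel is exceptional and restricts to $V(\dd)$.

Finally, $\n(\dd)$ is the sum of the spaces $\Hom(k^{d_{t(p)}},k^{d_{s(p)}})$ over the non-trivial paths $p$ of $Q$. Discarding the paths of length at least two gives an
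equivariant surjection onto the space of representations of $Q^{\rm op}$ of dimension vector $\dd$. If there is a Richardson element, then $\prod\mathrm{GL}_{d_i}(k)$ has a dense
orbit on this space. The scalars act trivially, so $\langle\dd,\dd\rangle\geq1$ for $\dd\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $Q$ is Dynkin, then $W$ is finite and every weight lies in the Tits cone. So (i) implies (ii) and (iii), by Theorems \ref{weyl} and \ref{count}. By Theorem \ref{known} (4),
(iii) implies (ii). If $Q$ is not Dynkin, then $\langle\dd,\dd\rangle\leq0$ for some non-zero $\dd\in\N^n$, and $\theta_\dd$ is not exceptional by Lemma \ref{delta}. Thus (ii)
implies (i).
\end{proof}

\begin{corollary}\label{formula}
Let $\dd\in\N^n$, and suppose that $\theta_\dd=\pm w(\sum\lambda_i\omega_i)$ with $w\in W$ and $\lambda_i\in\N$. This holds for all $\dd$ if $Q$ is Dynkin, and for all $\dd$ with
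$\langle\delta,\dd\rangle\neq0$ if $Q$ is Euclidean. Then $\n(\dd)$ contains a Richardson element, and
$$
M(\dd)\cong\bigoplus_{\lambda_i>0}M(\dd^{i})^{\lambda_i},\qquad\mbox{where}\quad d^{\,i}_l=\pm\omega_i\bigl(w^{-1}\udim\Delta(l)\bigr).
$$
If $Q$ is Dynkin, there are finitely many indecomposable exceptional $\Delta$-filtered modules. The largest entry of their $\Delta$-dimension vectors is $1,2,3,4,6$ in types
$A,D,E_6,E_7,E_8$, respectively.
\end{corollary}

\begin{proof}
Take cokernels in Theorem \ref{weyl} and use Lemma \ref{delta}. Direct summands of $M(\dd)$ are $\Delta$-filtered and exceptional, and their $\Delta$-dimension vectors are given by
(\ref{recover}).

If $Q$ is Dynkin, only finitely many vectors $\dd^i$ occur. Their entries are coefficients of roots, and the listed numbers are the largest coefficients of the highest root. When $\dd$ is
the highest root, a Richardson element maps to the general representation of $Q^{\rm op}$ of dimension vector $\dd$, which is indecomposable by Gabriel's theorem. So $M(\dd)$ is
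indecomposable, and the bound is attained.
\end{proof}

\begin{corollary}\label{hyper}
Let $Q$ be Dynkin and suppose that all $d_i>0$. The complement of the open orbit in $\n(\dd)$ has exactly $b(\theta_\dd)$ irreducible components of codimension one.
\end{corollary}

\begin{proof}
The number of these components is the rank of the group of invertible regular functions on the orbit, modulo constants. This is the rank of the group of characters of $\Aut_{kQ}V(\dd)$ which
are trivial on the stabiliser $\Aut_\D M(\dd)$. The characters are the products $\prod\det_i^{c_i}$, where $\det_i$ is the determinant on the quotient $\mathrm{GL}_{d_i}(k)$. The stabiliser is
generated by its unipotent radical and one general linear group for each isomorphism class of indecomposable summands of $M(\dd)$. So a character is trivial on it exactly when $(c_i)$ is
orthogonal to the $\Delta$-dimension vectors of these summands. By Theorem \ref{count} (1), these vectors span a space of dimension $n-b(\theta_\dd)$.
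\end{proof}

\begin{remark}
For $Q$ connected, the rays through exceptional weights are dense if and only if $Q$ is Dynkin or Euclidean. Indeed, in the Euclidean case Theorem \ref{weyl} covers all weights off the hyperplane
$\theta(\delta)=0$. In the wild case the positive vectors $\dd$ with $\langle\dd,\dd\rangle<0$ form a non-empty open cone, to which Lemma \ref{delta} applies. We do not decide which weights outside the
Tits cone and its negative are exceptional.
\end{remark}

\section{Quivers of type $A$ and seaweed Lie algebras}\label{A}

In this section, $Q$ is of type $A_n$, with any orientation and with its vertices numbered along the line. We make the preceding results explicit.

We encode a weight $\theta$ by a sequence of integers $x=(x_0,\dots,x_n)$ with $\theta_i=x_{i-1}-x_i$, unique up to adding a constant. The reflection $s_i$ exchanges $x_{i-1}$ and $x_i$. The weights
$w\omega_i$ correspond to the non-constant sequences of zeros and ones. They are therefore the \emph{alternating} weights, by which we mean the non-zero weights whose non-zero coordinates are equal to $\pm1$ and
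alternate in sign.

Let $\gamma$ be alternating, with non-zero coordinates at $j_1<\dots<j_r$. Call an index $a$ positive or negative according to the sign of $\gamma_{j_a}$. Let $E_{ba}:P(j_a)\to P(j_b)$ be the map given by the
shortest path in $\tilde Q$ between these vertices, and put
$$
Z(\gamma)=\sum_{a\ {\rm negative},\ |a-b|=1}E_{ba}\ :\ \bigoplus_{a\ {\rm negative}}P(j_a)\lra\bigoplus_{b\ {\rm positive}}P(j_b).
$$

\begin{theorem}\label{typeA}
Let $\theta$ be a weight with sequence $x$.
\begin{itemize}
\item[(1)] For each integer $h$ with $\min x<h\leq\max x$, let $\gamma^h$ be the weight whose sequence is the characteristic function of $\{p\mid x_p\geq h\}$. Then $T(\theta)\cong\bigoplus_hZ(\gamma^h)$.
\item[(2)] $b(\theta)$ is the number of pairs $p<q$ such that
\begin{itemize}
\item[(a)] $x_p=x_q$, and $x_m\neq x_p$ for $p<m<q$;
\item[(b)] $(x_{i-1}-x_p)(x_i-x_p)<0$ for every sink $i$ of $Q$ with $p+1<i<q$.
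\end{itemize}
\item[(3)] The indecomposable minimal exceptional presentations are the $Z(\gamma)$, where $\gamma$ is alternating and $\gamma_i\neq0$ for every sink $i$ with $j_1<i<j_r$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The $\gamma^h$ have sum $\theta$ and lie in a common Weyl chamber. By Theorem \ref{weyl}, it suffices to prove that each minimal presentation $Z=Z(\gamma)$ is exceptional. By Remark \ref{lift}, we may work
modulo $z$.

Consider a basis element $pq^*$ of $\D$ joining two different vertices. If $p$ and $q$ do not begin with the same arrow, it is the shortest path between them. If both begin with $\alpha$, then one of them continues
beyond $t(\alpha)$. So $\alpha$ is the only arrow of $Q$ ending at $t(\alpha)$, whence $\alpha\alpha^*=z_{t(\alpha)}$ and $pq^*\in z\D$. Thus, modulo $z$, the maps between the two terms of $Z$ are spanned by the $E_{ba}$
with $a$ negative and $b$ positive. By the grading, any longer path between different vertices vanishes modulo $z$.

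Let $U$ be the right-hand side of (\ref{exc}) for $Z$, taken modulo $z$. Denote by $F_a$ the term of $Z$ which joins the indices $a$ and $a+1$, with $F_0=F_r=0$. Composing $Z$ with the projection onto $P(j_a)$, on the
appropriate side, gives $F_{a-1}+F_a\in U$. By induction all $F_a$ lie in $U$. If $a$ is negative, $b$ is positive and $b\geq a+3$, then
$$
E_{b,a+1}Z=E_{ba}+E_{b,a+1}E_{a+1,a+2}.
$$
The last term is given by a path between $j_{a+2}$ and $j_b$ which is not the shortest one, so $E_{ba}\in U$. The case $b\leq a-3$ is symmetric. Hence $Z$ is exceptional.

(2) By Proposition \ref{stables}, $b(\theta)$ is the number of $\theta$-stable $\D$-modules, and the dimension vector of such a module $B$ is a root $\epsilon_{p+1}+\dots+\epsilon_q$. We have $x_p-x_q=\theta(B)=0$. Since
$B$ is nilpotent and indecomposable, for $p<m<q$ exactly one of the two arrows between $m$ and $m+1$ acts non-trivially. If it is $m+1\to m$, then the vertices $p+1,\dots,m$ support a proper submodule, so $x_m>x_p$. If it is
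$m\to m+1$, they support a proper quotient, so $x_m<x_p$. Thus (a) holds, and $B$ is determined by $p$ and $q$.

Conversely, a pair satisfying (a) defines by these rules a representation $B$ of $\tilde Q$. A proper non-zero subrepresentation is a direct sum of subrepresentations supported on intervals $\{c+1,\dots,m\}$. Here $c=p$ or $x_c<x_p$,
and $m=q$ or $x_m>x_p$, while $(c,m)\neq(p,q)$. So $\theta$ takes the value $x_c-x_m<0$ on each of them, and $B$ is stable. All cycles of length two act on $B$ by zero. Hence $B$ is a $\D$-module if and only if, at each sink $i$
with $p+1<i<q$, its two non-zero arrows do not form a path through $i$. This is condition (b).

(3) By Theorem \ref{count}, we must find the alternating $\gamma$ with $b(\gamma)=n-1$. A non-constant sequence of zeros and ones has exactly $n-1$ pairs satisfying (a). For each of them the terms strictly between $x_p$ and $x_q$ are
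equal, so (b) holds only when there is no sink $i$ with $p+1<i<q$. Such a sink exists for some pair exactly when $\gamma$ vanishes at a sink between $j_1$ and $j_r$.
\end{proof}

Applied to $\theta_\dd$, part (1) gives the Richardson element of a seaweed Lie algebra of type $A$ in closed form, as the action of $z$ on $\bigoplus_h\Cok Z(\gamma^h)$. Part (2) and Corollary \ref{hyper} count the hypersurfaces in the
complement of its orbit.

\begin{example}
We take the running example of \cite{JSY}, namely
$$
1\longleftarrow2\lra3\lra4\longleftarrow5,\qquad\dd=(1,2,1,3,2).
$$
Then $\theta_\dd=(1,0,-2,3,-1)$ and $x=(2,1,1,3,0,1)$. We find
$$
\gamma^1=(0,0,0,1,-1),\qquad\gamma^2=(1,0,-1,1,0),\qquad\gamma^3=(0,0,-1,1,0).
$$
By {\rm(\ref{recover})}, the three summands of $M(\dd)$ have $\Delta$-supports $\{2,3,4\}$, $\{1,2,4,5\}$ and $\{4,5\}$, in agreement with the gluing construction of \cite{JSY}. The pairs satisfying {\rm(a)} and {\rm(b)} are $(1,2)$ and
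$(2,5)$, so the complement of the open orbit contains two irreducible hypersurfaces. For this quiver, part {\rm(3)} gives $48$ indecomposable minimal exceptional presentations, of which $19$ are resolutions of $\Delta$-filtered modules.
\end{example}

\section{Remarks on complexes with three terms}\label{longer}

Every $\D$-module has a projective resolution with three terms, and one may ask whether Theorem \ref{main} extends that far. A $\Delta$-filtered module satisfies $\Ext^2_\D(M,M)=0$. A natural guess is that any irreducible component of a
module variety containing a module with this property has an open orbit. Another is that only finitely many indecomposable modules have no self-extensions in any positive degree. We show that both guesses fail, already in type $A$.

\begin{proposition}
Let $Q$ be the quiver $1\longleftarrow2\longleftarrow3\lra4\lra5$.
\begin{itemize}
\item[(1)] The variety of $\D$-modules of dimension vector $(4,3,2,3,4)$ has an irreducible component which contains no exceptional module, although $\Ext^2_\D(M,M)=0$ for its general member $M$.
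\item[(2)] There are infinitely many indecomposable $\D$-modules $M$ with $\Ext^m_\D(M,M)=0$ for all $m>0$.
\end{itemize}
\end{proposition}

\begin{proof}
On the left half of the quiver, a $\D$-module consists of a space $V=M_3$ and maps
$$
a:V\to M_2,\qquad b:M_2\to V,\qquad a':M_2\to M_1,\qquad b':M_1\to M_2,
$$
subject to $ba=0$ and $b'a'=ab$. The right half is described in the same way, and no relation involves both halves. Call $M$ special if the sequences
$$
0\lra V\stackrel{a}{\lra}M_2\stackrel{b}{\lra}V,\qquad V\stackrel{a'a}{\lra}M_1\stackrel{b'}{\lra}M_2\lra0
$$
and their counterparts on the right are exact. This is an open condition, and it passes to direct summands.

Put $U=\im b$ and $K=\Ker a'a$. For $M$ special, we choose splittings $M_2=V\oplus U$ and $M_1=M_2\oplus V/K$. Then $a$ is the inclusion, $b(v,u)=u$, $b'$ is the projection, and
$$
a'(v,u)=\bigl((u,0),\ \bar v+\varphi(u)\bigr)
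$$
for some $\varphi:U\to V/K$. Changing the second splitting by a map $M_2\to V/K$ which sends $(u,0)$ to $\varphi(u)$ for $u\in U$, we may assume that $\varphi=0$. Conversely, these formulas define a special module for any two subspaces
on each side. So the isomorphism classes of special modules correspond bijectively, and compatibly with direct sums, to those of spaces $V$ with four subspaces.

Fix a dimension vector, and let $\mathcal U$ be the open subscheme of special modules in the module scheme, assumed non-empty. For $a$ injective, the solutions $b$ of $ba=0$ form a vector space of constant dimension. For $b'$ surjective, the
solutions $a'$ of $b'a'=ab$ form an affine space of constant dimension. Hence $\mathcal U$ is open in an iterated affine bundle over a smooth irreducible variety, so it is smooth and irreducible. Varying $b$ and then $a'$ also shows that the
differential of the relations is surjective at each $M\in\mathcal U$. The projective resolution of $M$ which begins with the vertices, arrows and relations embeds $\Ext^2_\D(M,M)$ in the cokernel of this differential. Thus $\Ext^2_\D(M,M)=0$.

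The four subspaces define a surjective morphism from $\mathcal U$ to a product of four Grassmannians of $V$, under which the preimage of a $\mathrm{GL}(V)$-orbit is a single orbit. In (1) they are four lines in a plane. Their cross-ratio is a
non-constant invariant rational function on the component $\overline{\mathcal U}$, which therefore has no dense orbit. By Voigt's lemma it contains no exceptional module.

The indecomposable preprojective representations of the four subspace quiver give infinitely many indecomposable quadruples with an open orbit. The corresponding special modules are indecomposable and have an open orbit in the smooth scheme
$\mathcal U$. By Voigt's lemma, $\Ext^1_\D(M,M)$ is the normal space to the orbit, so it vanishes. Since $\D$ has global dimension at most two, this proves (2).
\end{proof}

\end{document}
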